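\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calC}{\mathcal C}
\newcommand{\mC}{\mathbb C}
\newcommand{\mN}{\mathbb N}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mP}{\mathbb P}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Syzygies of complete symmetric varieties]{Syzygies of complete symmetric varieties:\\ bounds independent of the dimension}
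\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a complete symmetric variety $X$ and an ample line bundle $\calL$ on it, we bound the degrees of the equations and of all the higher syzygies of $X$, independently of $X$ and $\calL$. The homogeneous ideal is generated in degree at most $24$, the power $\calL^n$ has property $N_p$ for $n\geq 12p+11$, and its ring of sections is Koszul for $n\geq 23$. For complete quadrics and complete collineations these numbers drop to $4$, $2p+1$ and $3$. For an arbitrary wonderful variety we obtain bounds which depend only on the rank.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected semisimple complex algebraic group, let $\theta$ be an involution of $G$, and let $H$ be the normalizer of the subgroup fixed by $\theta$. De Concini and Procesi \cite{DP} constructed a distinguished smooth projective compactification $X$ of $G/H$, called a complete symmetric variety. The varieties of complete quadrics and of complete collineations arise in this way, and so does the wonderful compactification of every adjoint group.

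An ample line bundle $\calL$ on $X$ defines a projective embedding, and a graded ring
\[
R(\calL)=\bigoplus_{n\geq0}\Gamma(X,\calL^n).
\]
Faltings \cite{Fa} asked whether the cone over $X$ is normal. This was answered by Kannan \cite{Ka} for compactifications of groups and by Chiriv\`\i\ and Maffei \cite{CM} in general: $R(\calL)$ is always generated in degree one. The next problem is to bound the degrees of the relations, and of the higher syzygies.

Two standard properties measure how simple these are. One says that $\calL$ has property $N_p$ if $R(\calL)$ is generated in degree one, the ideal of relations is generated by quadrics, and the syzygies are linear up to the $p$-th step of the minimal resolution. One says that $R(\calL)$ is Koszul if its residue field has a linear free resolution.

For a few classes of varieties, the positivity needed for these properties does not depend on the dimension. The $p$-th power of an ample line bundle has property $N_p$ on projective spaces, by Green \cite{Gr}, and on the flag varieties of $\mathrm{SL}(n)$, by Manivel \cite{Ma}. On every flag variety $R(\calL)$ is Koszul \cite{IM,Be}. On abelian varieties $R(\calL^4)$ is Koszul, by Kempf \cite{Ke}, and $\calL^{p+3}$ has property $N_p$, by Pareschi \cite{Pa}.

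For complete symmetric varieties the only bounds we are aware of are the general ones, due to Ein and Lazarsfeld \cite{EL} or derived from Castelnuovo--Mumford regularity \cite{HSS,ERT}. They require a power of the order of $\dim X+p$ for property $N_p$, and of the order of $\dim X$ for the Koszul property. The results on flag varieties do not transfer through the horospherical degeneration of $R(\calL)$, because the degenerate ring need not be generated in degree one. Already for the compactification $\mP^3$ of $\mathrm{PGL}(2)$, the determinant becomes a new generator. Equations have been studied in particular situations: see Hivert \cite{Hi} for an embedding in a Grassmannian, and \cite{BCV,HPPRS} for relations between minors, which correspond to non-ample line bundles on complete collineations.

Here we remove the dependence on the dimension. We attach to $X$ an integer $m\leq6$, which equals $1$ for complete quadrics and complete collineations. For every ample line bundle $\calL$, we show that the $p$-th syzygies of $R(\calL)$ are generated in degree at most $(2m+1)(p+1)-2$. Moreover $\calL^n$ has property $N_p$ for $n\geq 2m(p+1)-1$, and $R(\calL^n)$ is Koszul for $n\geq 4m-1$. Ampleness cannot be weakened to global generation, and the exponent needed for $N_p$ must grow linearly with $p$. We do not claim that the constants are optimal. In particular, we do not decide whether $R(\calL)$ itself is always Koszul.

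The argument also applies to an arbitrary wonderful variety, where it gives bounds in terms of the rank alone. In this generality even the multiplication of sections of globally generated line bundles can fail to be surjective \cite{BGM,BCG}. We show that it is surjective once one of the two factors is positive enough with respect to the rank.

Our argument resembles in outline the method of Bravi, Chiriv\`\i\ and Gandini \cite[Section~2]{BCG}, which builds on \cite{CM,BGM}. They study the multiplication one highest weight at a time, reduce to products of colors, and localize the remaining cases at Levi subgroups, where they compute. We treat an entire complex of multiplication maps, with a different localization. The Levi subgroup is determined by the walls which lie close to the highest weight, and the sections are restricted to an affine open subset, where exactness is automatic. This step is similar in spirit to Teleman's comparison between a variety and its semistable locus \cite{Te}, although we do not use that theorem. The use of kernel bundles is standard \cite{EL,Ma}, and the passage from syzygies to the Koszul property rests on a theorem of Backelin \cite{Ba}.

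Section~1 introduces the affine open subsets. Section~2 contains a vanishing theorem for tensor products of kernel bundles, and Section~3 its consequences for syzygies. The constant $m$ is estimated in Appendix~\ref{A}.

\subsection*{Notation}
We fix a maximal torus $T$ and a Borel subgroup $B\supset T$ of $G$. We write $S$ for the set of simple roots, $W$ for the Weyl group, and $\omega_\alpha$ for the fundamental weights. For a weight $\lambda$ and $\alpha\in S$ we abbreviate $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$.

The simple module of highest weight $\lambda$ is denoted by $V(\lambda)$ for $G$, and by $V_L(\lambda)$ for a Levi subgroup $L$. If $N$ is a $B$-module, $N^{(\nu)}$ is its space of $B$-eigenvectors of weight $\nu$. A sheaf is called acyclic if its cohomology vanishes in all positive degrees.

\section{Wonderful varieties and their charts}

We first collect the known facts which enter the proofs. For background we refer to \cite{Ti} and to \cite[Sections~1 and~2]{BCG}.

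\subsection{Divisors and sections}\label{ss:divisors}

Let $X$ be a wonderful $G$-variety. Its $G$-stable prime divisors are indexed by the set $\Sigma$ of spherical roots, a linearly independent subset of $\mN S$ whose cardinality $r$ is the rank of $X$. The other $B$-stable prime divisors are the colors, and form a set $\Delta$. A $B$-stable divisor is therefore a pair $(F,\gamma)\in\mZ\Delta\times\mZ\Sigma$. We write $F(D)$ and $\gamma(\sigma)$ for its coefficients, and set $\min F=\min_{D\in\Delta}F(D)$.

The Picard group of $X$ is $\mZ\Delta$, and the class of $\gamma\in\mZ\Sigma$ is $\sum_Dc(D,\gamma)D$, where $c$ is the Cartan pairing. The class of $(F,\gamma)$ is written $F+\gamma$. The line bundle $\calL_E$ of class $E$ has a unique $G$-linearization. It is globally generated if and only if $E\in\mN\Delta$, and ample if and only if $\min E>0$ \cite{Br1}. If $E\in\mN\Delta$, then $\calL_E$ is acyclic \cite{Br2}.

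Every color $D$ is moved by some simple root. Set $\omega_D=2\omega_\alpha$ if $D$ is moved by a root $\alpha$ with $2\alpha\in\Sigma$. Otherwise let $\omega_D$ be the sum of the $\omega_\alpha$ over the simple roots which move $D$. Extend this linearly to $\mZ\Delta$; the class of $\gamma\in\mZ\Sigma$ is then sent to $\gamma$.

Up to scalars, the rational sections of $\calL_E$ which are $B$-eigenvectors correspond bijectively to the divisors $(F,\gamma)$ of class $E$. The section attached to $(F,\gamma)$ has weight $\omega_F=\omega_E-\gamma$. In particular
\begin{equation}\label{eq:sections}
\Gamma(X,\calL_E)\simeq\bigoplus_{(F,\gamma)}V(\omega_F),
\end{equation}
where the sum runs over the effective divisors of class $E$. Thus, for $E\in\mN\Delta$, the weights of $\Gamma(X,\calL_E)$ lie in the convex hull of $W\omega_E$.

We need three crude estimates, all of which follow from the list of spherical roots and the properties of the Cartan pairing recalled in \cite[Section~1]{BCG}. For $\sigma\in\Sigma$, $\alpha\in S$, $D\in\Delta$ and every root $\beta$,
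\begin{equation}\label{eq:crude}
|\sigma_\alpha|\leq6,\qquad |c(D,\sigma)|\leq7,\qquad|\langle\omega_D,\beta^\vee\rangle|\leq6(r+2).
\end{equation}
The first holds because a spherical root is a root or a sum of two roots. For the second, let $\alpha$ move $D$. If $\alpha$ moves only $D$, then $c(D,\sigma)$ is $\sigma_\alpha$ or $\sigma_\alpha/2$. Otherwise $\alpha$ moves two colors, whose pairings with $\sigma$ are at most $1$ and add up to $\sigma_\alpha$. For the third, a color is moved by at most two simple roots unless all of them lie in $\Sigma$. So $\omega_D$ is a sum of at most $r+2$ fundamental weights, each of which has pairing at most $6$ with any coroot.

\subsection{Complete symmetric varieties}\label{ss:symmetric}

Suppose that $X$ is a complete symmetric variety. As in \cite{DP}, choose $T$ to be $\theta$-stable and maximally split, and choose $B$ so that every positive root is either fixed by $\theta$ or sent to a negative root. Let $S_1$ be the set of simple roots not fixed by $\theta$. The spherical roots are the elements
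\[
\bar\alpha=\alpha-\theta(\alpha),\qquad\alpha\in S_1.
\]
They form a base of the restricted root system, so distinct spherical roots have non-positive scalar product.

No spherical root is a simple root. Hence every $\alpha\in S_1$ moves exactly one color $D_\alpha$, while the other simple roots move none. Set $\epsilon_\alpha=2$ if $2\alpha\in\Sigma$, and $\epsilon_\alpha=1$ otherwise. Then
\begin{equation}\label{eq:coeff}
(\omega_F)_\alpha=\epsilon_\alpha F(D_\alpha)\qquad\text{for all }F\in\mZ\Delta,\ \alpha\in S_1 .
\end{equation}
If $\gamma\in\mZ\Sigma$, then $\theta(\gamma)=-\gamma$, so $(\gamma,\bar\alpha)=2(\gamma,\alpha)$. Together with \eqref{eq:coeff} this shows that
\begin{equation}\label{eq:sign}
c(D_\alpha,\gamma)\text{ is a positive multiple of }(\gamma,\bar\alpha),
\end{equation}
with a factor independent of $\gamma$. In particular $\bar\alpha$ depends only on the color $D_\alpha$.

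\begin{definition}
We denote by $m=m(X)$ the least positive integer such that $\langle\omega_D,\beta^\vee\rangle\leq\epsilon_\alpha m$ for all $D\in\Delta$, $\alpha\in S_1$ and $\beta\in W\alpha$.
\end{definition}

By the remark following \eqref{eq:sections}, every weight $a$ of $\Gamma(X,\calL_D)$ satisfies
\begin{equation}\label{eq:small}
|a_\alpha|\leq\epsilon_\alpha m\qquad\text{for all }\alpha\in S_1 .
\end{equation}
We check in Appendix~\ref{A} that $m\leq6$.

\subsection{Charts}

Let $X$ be again an arbitrary wonderful variety. By a \emph{chart} we mean the complement $X^\circ$ of the support of an effective $B$-stable divisor whose class is ample. The prime divisors in this support are called \emph{removed}, and the other $B$-stable prime divisors are called \emph{kept}. Let $S^\circ$ be the set of simple roots which move no removed color, and let $P=P^{\mathrm u}L$ be the standard parabolic subgroup whose Levi subgroup $L\supset T$ has simple roots $S^\circ$.

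The chart is affine. It is the non-vanishing locus of a $B$-eigensection, and $P$ is the stabilizer of the line through this section. Therefore the local structure theorem (\cite{BLV}, \cite[Theorem~2.3]{Kn}) provides a closed $L$-stable subvariety $Z\subset X^\circ$ such that the action map $P^{\mathrm u}\times Z\to X^\circ$ is an isomorphism.

\begin{lemma}\label{lem:chart}
Let $X^\circ$ be a chart and let $\nu$ be a dominant weight.
\begin{itemize}
\item[(i)] The functor $\calF\mapsto\Gamma(X^\circ,\calF)^{(\nu)}$ is exact on $G$-equivariant vector bundles.
\item[(ii)] If $V$ is a finite dimensional $G$-module and $E\in\mZ\Delta$, then
\[
\dim\Gamma(X^\circ,V\otimes\calL_E)^{(\nu)}=\sum_{(F,\gamma)}\,[V\otimes V_L(\omega_F):V_L(\nu)].
\]
The sum runs over the divisors of class $E$ whose coefficients on the kept prime divisors are non-negative.
\end{itemize}
\end{lemma}

\begin{proof}
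Since $X^\circ\simeq P^{\mathrm u}\times Z$, restriction to $Z$ gives an isomorphism of $L$-modules
\[
\Gamma(X^\circ,\calF)^{P^{\mathrm u}}\simeq\Gamma(Z,\calF|_Z).
\]
Thus $\Gamma(X^\circ,\calF)^{(\nu)}$ is the space of highest weight vectors of weight $\nu$ in the $L$-module $\Gamma(Z,\calF|_Z)$. As $Z$ is affine and $L$ is reductive, (i) follows.

For $\calF=\calL_E$, the same isomorphism identifies the highest weight vectors of $\Gamma(Z,\calL_E|_Z)$ with the rational $B$-eigensections of $\calL_E$ which have no pole along a kept divisor. So $\Gamma(Z,\calL_E|_Z)$ is the direct sum of the modules $V_L(\omega_F)$ listed in (ii). Finally $\Gamma(Z,(V\otimes\calL_E)|_Z)=V\otimes\Gamma(Z,\calL_E|_Z)$.
\end{proof}

\section{Vanishing of cohomology}

For $E\in\mN\Delta$, define the vector bundle $M_E$ by the exact sequence
\begin{equation}\label{eq:kernel}
0\lra M_E\lra\Gamma(X,\calL_E)\otimes\calO_X\lra\calL_E\lra0 .
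\end{equation}
All our results on syzygies will be derived from the following theorem, in which
\[
C(r)=6^{r+1}\,r!\,(r+2)(7r+1)(7r+2).
\]

\begin{theorem}\label{thm:vanishing}
Let $X$ be a wonderful variety, let $k\geq1$, and let $E,E_1,\ldots,E_k\in\mN\Delta$. The bundle $M_{E_1}\otimes\cdots\otimes M_{E_k}\otimes\calL_E$ is acyclic in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is a complete symmetric variety and $\min E\geq2mk-1$;
\item[(ii)] $X$ has rank $r$ and $\min E\geq C(r)k$.
\end{itemize}
\end{theorem}

No upper bound is imposed on $E_1,\ldots,E_k$. We first reduce to the case where they are colors, and then to the existence of suitable charts.

\subsection{General reductions}

The first step is the familiar device of multiplying by one factor at a time, see e.g.\ \cite{GP}.

\begin{lemma}\label{lem:colors}
Fix $k\geq1$ and $n\geq0$. Suppose that $M_{E_1}\otimes\cdots\otimes M_{E_j}\otimes\calL_E$ is acyclic whenever $j\leq k$, $\min E\geq n$, and all the $E_i$ are colors. Then the same holds for arbitrary $E_i\in\mN\Delta$.
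\end{lemma}

\begin{proof}
We use induction on the number of $E_i$ which are not colors. Suppose that $E_j$ is not a color, and set $\calG=M_{E_1}\otimes\cdots\otimes M_{E_{j-1}}$. By induction, $\calG\otimes\calL_F$ and $\calG\otimes M_D\otimes\calL_F$ are acyclic for every color $D$ and every $F$ with $\min F\geq n$. Hence, by \eqref{eq:kernel}, all the maps
\[
\Gamma(X,\calL_D)\otimes\Gamma(X,\calG\otimes\calL_F)\lra\Gamma(X,\calG\otimes\calL_{F+D})
\]
are surjective. Write $E_j$ as a sum of colors and compose such maps. The composition factors through
\[
\Gamma(X,\calL_{E_j})\otimes\Gamma(X,\calG\otimes\calL_E)\lra\Gamma(X,\calG\otimes\calL_{E+E_j}),
\]
which is therefore surjective. Now tensor the sequence \eqref{eq:kernel} for $E_j$ with $\calG\otimes\calL_E$. The second and third terms are acyclic and the map between their sections is onto, so the first term is acyclic.
\end{proof}

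Let $V$ be a finite dimensional $G$-module, let $E\in\mN\Delta$, and let $\nu$ be a dominant weight. We call a divisor $(F,\gamma)$ of class $E$ \emph{relevant} for $(V,E,\nu)$ if $\nu-\omega_F$ is a weight of $V$.

\begin{definition}
A chart is \emph{adapted} to $(V,E,\nu)$ if the following conditions hold.
\begin{itemize}
\item[(a)] Every relevant divisor whose coefficients on the kept prime divisors are non-negative is effective.
\item[(b)] If $\alpha\in S\smallsetminus S^\circ$, then $\nu_\alpha\geq a_\alpha$ for every weight $a$ of $V$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:restriction}
If $X^\circ$ is adapted to $(V,E,\nu)$, then the restriction map
\[
\Gamma(X,V\otimes\calL_E)^{(\nu)}\lra\Gamma(X^\circ,V\otimes\calL_E)^{(\nu)}
\]
is bijective.
\end{lemma}

\begin{proof}
The map is injective, so it is enough to compare dimensions. Let $V[a]$ denote a weight space of $V$, and $e_\alpha$ a root vector. By the formula of Parthasarathy, Ranga Rao and Varadarajan \cite[Theorem~2.1]{PRV}, for $\xi$ dominant we have
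\begin{equation}\label{eq:prv}
[V\otimes V(\xi):V(\nu)]=\dim\{v\in V[\nu-\xi]\ :\ e_\alpha^{\,\xi_\alpha+1}v=0\ \text{ for all }\alpha\in S\}.
\end{equation}
The same formula holds for $L$, with $S^\circ$ in place of $S$, whenever $\xi$ is dominant for $L$.

Consequently only relevant divisors contribute to the sum in Lemma~\ref{lem:chart}(ii). By (a), that sum may be taken over the effective divisors of class $E$. In view of \eqref{eq:sections}, it remains to show that
\[
[V\otimes V(\xi):V(\nu)]=[V\otimes V_L(\xi):V_L(\nu)]
\]
for every dominant weight $\xi$. Let $v\in V[\nu-\xi]$ and $\alpha\in S\smallsetminus S^\circ$. The weight of $e_\alpha^{\,\xi_\alpha+1}v$ has pairing $\nu_\alpha+\xi_\alpha+2>\nu_\alpha$ with $\alpha^\vee$, so this vector vanishes by (b). Thus the conditions in \eqref{eq:prv} indexed by $S\smallsetminus S^\circ$ are empty, and the two multiplicities agree.
\end{proof}

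Fix now $E\in\mN\Delta$ and colors $D_1,\ldots,D_k$, with repetitions allowed. For a subset $J\subset\{1,\ldots,k\}$ set
\[
V_J=\bigotimes_{i\notin J}\Gamma(X,\calL_{D_i}),\qquad E_J=E+\sum_{i\in J}D_i .
\]
Tensor together the $k$ two-term complexes $\Gamma(X,\calL_{D_i})\otimes\calO_X\to\calL_{D_i}$, and twist by $\calL_E$. We obtain an exact sequence of $G$-equivariant vector bundles
\begin{equation}\label{eq:resolution}
0\lra M_{D_1}\otimes\cdots\otimes M_{D_k}\otimes\calL_E\lra\calC^0\lra\cdots\lra\calC^k\lra0,
\end{equation}
where $\calC^j=\bigoplus_{|J|=j}V_J\otimes\calL_{E_J}$.

\begin{proposition}\label{prop:criterion}
Suppose that, for every highest weight $\nu$ occurring in some $\Gamma(X,\calC^j)$, there is one chart adapted to all the triples $(V_J,E_J,\nu)$. Then $M_{D_1}\otimes\cdots\otimes M_{D_k}\otimes\calL_E$ is acyclic.
\end{proposition}

\begin{proof}
The bundles $\calC^j$ are acyclic, so the cohomology in question is that of the complex of $G$-modules $\Gamma(X,\calC^\bullet)$. By complete reducibility, it suffices to prove that $\Gamma(X,\calC^\bullet)^{(\nu)}$ is exact in positive degrees for each $\nu$ as in the statement. If $X^\circ$ is the chart given for $\nu$, then Lemma~\ref{lem:restriction} identifies this complex with $\Gamma(X^\circ,\calC^\bullet)^{(\nu)}$. The latter is exact in positive degrees, by Lemma~\ref{lem:chart}(i) applied to \eqref{eq:resolution}.
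\end{proof}

The bounds in Theorem~\ref{thm:vanishing} increase with $k$. Hence, by Lemma~\ref{lem:colors} and Proposition~\ref{prop:criterion}, the theorem follows once we construct the charts. In the next two subsections $D_1,\ldots,D_k$ and $\nu$ are fixed.

\subsection{The symmetric case}

Let $X$ be a complete symmetric variety. Set $A=mk$, and assume that $\min E\geq2A-1$. By \eqref{eq:small}, every weight $a$ of every $V_J$ satisfies
\begin{equation}\label{eq:A}
|a_\alpha|\leq\epsilon_\alpha A\qquad\text{for all }\alpha\in S_1 .
\end{equation}
We single out the walls which are close to $\nu$ by setting
\[
I=\{\bar\alpha\ :\ \alpha\in S_1,\ \nu_\alpha<\epsilon_\alpha A\}\subset\Sigma .
\]
Remove from $X$ the $G$-stable divisors indexed by $I$, and the colors $D_\alpha$ with $\bar\alpha\notin I$. Call the resulting open subset $X^\circ$.

\begin{lemma}
The open subset $X^\circ$ is a chart, and it is adapted to $(V_J,E_J,\nu)$ for all $J$.
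\end{lemma}

\begin{proof}
Let $\gamma_I$ be the sum of the positive restricted roots which lie in $\mN I$. Its support is $I$, and $(\gamma_I,\sigma)>0$ for all $\sigma\in I$. By \eqref{eq:sign}, $c(D,\gamma_I)>0$ for every kept color $D$. Adding to $\gamma_I$ a large multiple of the sum of the removed colors, we get an effective divisor with ample class whose support is $X\smallsetminus X^\circ$. So $X^\circ$ is a chart.

If $\alpha\in S\smallsetminus S^\circ$, then $\alpha\in S_1$ and $\bar\alpha\notin I$. Therefore $\nu_\alpha\geq\epsilon_\alpha A$, and (b) follows from \eqref{eq:A}.

To prove (a), let $(F,\gamma)$ be relevant for $(V_J,E_J,\nu)$, with non-negative coefficients on the kept divisors. Then $a=\nu-\omega_F$ is a weight of $V_J$. If $D_\alpha$ is a removed color, then \eqref{eq:coeff} and (b) give
\[
\epsilon_\alpha F(D_\alpha)=\nu_\alpha-a_\alpha\geq0 .
\]
Hence $F\in\mN\Delta$.

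Write $\gamma=\gamma^+-\gamma^-$, where $\gamma^+,\gamma^-\in\mN\Sigma$ have disjoint supports. The support of $\gamma^-$ is contained in $I$. Suppose that $\gamma^-\neq0$. Since $(\gamma^+,\gamma^-)\leq0$, we have $(\gamma,\gamma^-)<0$, so $(\gamma,\sigma)<0$ for some $\sigma\in I$. By the definition of $I$, there is $\alpha\in S_1$ with $\bar\alpha=\sigma$ and $\nu_\alpha<\epsilon_\alpha A$. By \eqref{eq:sign} the integer $c(D_\alpha,\gamma)$ is negative, hence
\[
F(D_\alpha)=E_J(D_\alpha)-c(D_\alpha,\gamma)\geq(2A-1)+1=2A .
\]
It follows that $a_\alpha=\nu_\alpha-\epsilon_\alpha F(D_\alpha)<-\epsilon_\alpha A$, which contradicts \eqref{eq:A}. Thus $\gamma\in\mN\Sigma$.
\end{proof}

This proves Theorem~\ref{thm:vanishing}(i).

\subsection{The general case}

Let $X$ be any wonderful variety of rank $r$. The Cartan pairing need no longer satisfy \eqref{eq:sign}. Instead, we bound the differences between relevant divisors, which is where the rank enters. Set
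\[
A=6(r+2)k,\qquad A'=6^r\,r!\,A,\qquad N=(7r+2)A',
\]
and assume that $\min E\geq C(r)k=(7r+1)N$. By \eqref{eq:crude}, every weight $a$ of every $V_J$ satisfies $|a_\alpha|\leq A$ for all $\alpha\in S$.

Since $\nu$ occurs in some $\Gamma(X,\calC^j)$, formulas \eqref{eq:sections} and \eqref{eq:prv} provide a subset $J_0$ and an effective divisor $(F_0,\gamma_0)$ which is relevant for $(V_{J_0},E_{J_0},\nu)$. Remove from $X$ the prime divisors whose coefficient in $(F_0,\gamma_0)$ is at least $N$. Call the resulting open subset $X^\circ$.

\begin{lemma}
The open subset $X^\circ$ is a chart, and it is adapted to $(V_J,E_J,\nu)$ for all $J$.
\end{lemma}

\begin{proof}
Split $(F_0,\gamma_0)$ into its removed part and its kept part. The coefficients of the kept part lie between $0$ and $N-1$. By \eqref{eq:crude}, its class has coefficient smaller than $(7r+1)N$ at every color. The two parts have total class $E_{J_0}$, so the class of the removed part is ample. Hence $X^\circ$ is a chart.

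Suppose that $\alpha$ moves a removed color $D$. As $F_0\in\mN\Delta$, we have $(\omega_{F_0})_\alpha\geq F_0(D)\geq N\geq2A$. Since $\nu-\omega_{F_0}$ is a weight of $V_{J_0}$, we get $\nu_\alpha\geq A$, which gives (b).

Let now $(F,\gamma)$ be relevant for $(V_J,E_J,\nu)$. Then
\[
\nu-\omega_E+\gamma=(\nu-\omega_F)+\sum_{i\in J}\omega_{D_i}
\]
is a weight of $V_\varnothing$, and the same is true with $\gamma_0$ in place of $\gamma$. Therefore $|(\gamma-\gamma_0)_\alpha|\leq2A$ for all $\alpha\in S$.

The integer matrix $(\sigma_\alpha)_{\sigma\in\Sigma,\alpha\in S}$ has rank $r$, and its entries have absolute value at most $6$. Applying Cramer's rule to an invertible $r\times r$ submatrix, we find
\[
|\gamma(\sigma)-\gamma_0(\sigma)|\leq r!\,6^{r-1}\cdot2A\leq A'\qquad\text{for all }\sigma\in\Sigma .
\]
From $F-F_0=(E_J-E_{J_0})-(\gamma-\gamma_0)$ and \eqref{eq:crude} we then obtain
\[
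|F(D)-F_0(D)|\leq k+7rA'\leq(7r+1)A'\qquad\text{for all }D\in\Delta .
\]
Both bounds are smaller than $N$. Hence $(F,\gamma)$ has positive coefficients on all the removed divisors, and (a) follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:vanishing}.

\section{Syzygies and the Koszul property}

Let $\calL$ be an ample line bundle on $X$, set $R=R(\calL)$, and regard $R$ as a module over the polynomial ring $Q=\Sym R_1$. We put
\[
t_p(\calL)=\sup\{j\ :\ \Tor_p^Q(R,\mC)_j\neq0\}.
\]
Thus $R$ is generated in degree one if and only if $t_0(\calL)=0$. In that case $t_1(\calL)$ is the largest degree of a minimal equation of $X$. Property $N_p$ means that $t_0(\calL)=0$ and $t_i(\calL)\leq i+1$ for $1\leq i\leq p$.

Our main results are the following two theorems.

\begin{theorem}\label{thm:symmetric}
Let $X$ be a complete symmetric variety, let $m=m(X)\leq6$, and let $\calL=\calL_E$ be an ample line bundle on $X$.
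\begin{itemize}
\item[(i)] For every $p\geq1$ we have $t_p(\calL)\leq(2m+1)(p+1)-2$. In particular, the homogeneous ideal of $X$ is generated in degree at most $4m$.
\item[(ii)] If $\min E\geq2m(p+1)-1$, then $\calL$ has property $N_p$.
\item[(iii)] The ring $R(\calL^n)$ is Koszul for every $n\geq4m-1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:wonderful}
Let $X$ be a wonderful variety of rank $r$, and let $\calL=\calL_E$ be an ample line bundle on $X$.
\begin{itemize}
\item[(i)] For every $p\geq0$ we have $t_p(\calL)\leq p+C(r)(p+1)$.
\item[(ii)] If $\min E\geq C(r)(p+1)$, then $\calL$ has property $N_p$.
\item[(iii)] The ring $R(\calL^{2n})$ is Koszul for every $n\geq C(r)$.
\item[(iv)] If $\min E\geq C(r)$, then the multiplication
\[
\Gamma(X,\calL)\otimes\Gamma(X,\calL')\lra\Gamma(X,\calL\otimes\calL')
\]
is surjective for every globally generated line bundle $\calL'$.
\end{itemize}
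\end{theorem}

Since $\min(nE)\geq n$, the hypothesis of part (ii) holds in both theorems for the corresponding power of any ample line bundle.

\subsection{Two lemmas on graded rings}

The first lemma is the usual translation of syzygies into cohomology \cite{Gr,EL}.

\begin{lemma}\label{lem:tor}
Let $\calL=\calL_E$, let $p\geq0$ and let $q\geq1$. If $M_E^{\otimes(p+1)}\otimes\calL^{q-1}$ is acyclic, then $\Tor_p^Q(R,\mC)_{p+q}=0$.
\end{lemma}

\begin{proof}
Computing with the Koszul complex, this $\Tor$ group is the cokernel of the map $\mathsf\Lambda^{p+1}R_1\otimes R_{q-1}\to\Gamma(X,\mathsf\Lambda^pM_E\otimes\calL^q)$. By the exact sequence
\[
0\lra\mathsf\Lambda^{p+1}M_E\otimes\calL^{q-1}\lra\mathsf\Lambda^{p+1}R_1\otimes\calL^{q-1}\lra\mathsf\Lambda^pM_E\otimes\calL^q\lra0,
\]
it embeds in $H^1(X,\mathsf\Lambda^{p+1}M_E\otimes\calL^{q-1})$. In characteristic zero the exterior power is a direct summand of the tensor power.
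\end{proof}

The second lemma combines two classical results.

\begin{lemma}\label{lem:rate}
Let $n\geq1$. Suppose that $R(\calL)$ is generated in degree one and that $t_p(\calL)\leq np+1$ for all $p\geq1$. Then $R(\calL^n)$ is Koszul.
\end{lemma}

\begin{proof}
Backelin's theorem \cite{Ba} states that the $n$-th Veronese subring of $R$ is Koszul if $\Tor_i^R(\mC,\mC)$ vanishes in degrees greater than $n(i-1)+1$ for all $i\geq2$.

Let $\beta_{pj}=\dim\Tor_p^Q(R,\mC)_j$. Serre's inequality \cite[Proposition~3.3.2]{Av}, in its graded form, bounds the series $\sum_{i,j}\dim\Tor^R_i(\mC,\mC)_j\,x^iy^j$ coefficientwise by
\[
\frac{(1+xy)^{\dim R_1}}{1-\sum_{p\geq1}\sum_j\beta_{pj}\,x^{p+1}y^j}.
\]
Suppose that $i\geq2$ and $\Tor_i^R(\mC,\mC)_j\neq0$. Then there are integers $u,v\geq0$ and $p_1,\ldots,p_v\geq1$ such that
\[
i=u+\sum_{l=1}^v(p_l+1),\qquad j\leq u+\sum_{l=1}^v(np_l+1).
\]
Hence $n(i-1)+1-j\geq(n-1)(u+v-1)\geq0$.
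\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Apply Theorem~\ref{thm:vanishing}(i) with $k=p+1$. By Lemma~\ref{lem:tor},
\[
\Tor_p^Q(R,\mC)_{p+q}=0\qquad\text{whenever}\qquad(q-1)\min E\geq2m(p+1)-1 .
\]
As $\min E\geq1$, this holds for all $q\geq2m(p+1)$. Therefore $t_p(\calL)\leq p+2m(p+1)-1$, which is the bound in (i). Under the hypothesis of (ii), the vanishing holds for all $q\geq2$, in every homological degree from $0$ to $p$. This is property $N_p$.

By \cite{CM}, the ring $R(\calL)$ is generated in degree one. Moreover, for $p\geq1$,
\[
(4m-1)p+1-\big((2m+1)(p+1)-2\big)=(2m-2)(p-1)\geq0 .
\]
Thus (i) gives $t_p(\calL)\leq np+1$ for every $n\geq4m-1$, and (iii) follows from Lemma~\ref{lem:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wonderful}]
Theorem~\ref{thm:vanishing}(ii) and Lemma~\ref{lem:tor} show that
\[
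\Tor_p^Q(R,\mC)_{p+q}=0\qquad\text{whenever}\qquad(q-1)\min E\geq C(r)(p+1).
\]
This gives (i) and (ii) as before.

Let $n\geq C(r)$. By (ii) with $p=0$, the ring $R(\calL^n)$ is generated in degree one. For $\calL^n$ the vanishing above holds as soon as $q\geq p+2$, so $t_p(\calL^n)\leq2p+1$. By Lemma~\ref{lem:rate}, $R(\calL^{2n})$ is Koszul, which is (iii).

Finally, if $\calL'=\calL_{E'}$, the cokernel of the map in (iv) embeds in $H^1(X,M_{E'}\otimes\calL)$. This group vanishes by Theorem~\ref{thm:vanishing}(ii) with $k=1$.
\end{proof}

\subsection{The role of the hypotheses}

\begin{example}
No uniform bound as in Theorem~\ref{thm:symmetric}(i) holds for globally generated line bundles. Let $X$ be the wonderful compactification of $\mathrm{PSO}(2n)$, with $n\geq3$, and let $V=\mC^{2n}$. The color attached to $V$ has space of sections $\End(V)^*$, and it maps $X$ onto the closure $Y$ of $\mathrm{PSO}(2n)$ in $\mP(\End V)$.

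For $K=\mathrm{SO}(2n)$ or $\mathrm O(2n)$, the operators $g^{\otimes d}$ with $g\in K$ span the commutant of $\End_K(V^{\otimes d})$. If $d<n$, then $\End_K(V^{\otimes d})$ is the same for the two groups, by classical invariant theory. Hence every form of degree $d<n$ which vanishes on $Y$ vanishes on $\mathrm O(2n)$. On the other hand, the points of $Y$ satisfy ${}^{\mathrm t}g\,g=c\cdot\mathrm{Id}$ and $\det g=c^n$ for some scalar $c$, so $Y$ contains no orthogonal matrix of determinant $-1$. Therefore the ideal of $Y$ has a minimal generator of degree at least $n$.
\end{example}

\begin{example}
The compactification of $\mathrm{PGL}(2)$ is $\mP^3$. By a theorem of Ottaviani and Paoletti \cite{OP}, $\calO_{\mP^3}(d)$ fails property $N_{3d-2}$ for $d\geq3$. So the bound in Theorem~\ref{thm:symmetric}(ii) has the correct order of growth in $p$.
\end{example}

\begin{remark}
Two questions are left open. The first is whether $R(\calL)$ is Koszul for every ample line bundle on every complete symmetric variety. The second is whether the dependence on the rank can be removed from Theorem~\ref{thm:wonderful}. We have made no attempt to optimize $C(r)$.
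\end{remark}

\appendix

\section{The constant $m$}\label{A}

If $X$ is a product, then $m(X)$ is the maximum over the factors. So we may assume that $G$ is simple, or that $X$ compactifies a simple adjoint group. Let $\mu$ be the largest coefficient of the highest coroot of a simple factor of $G$, so that $\langle\omega_\alpha,\beta^\vee\rangle\leq\mu$ for all roots $\beta$. It equals $1$ in type $\mathsf A$, $2$ in types $\mathsf B,\mathsf C,\mathsf D$, $3$ in types $\mathsf G_2,\mathsf E_6$, $4$ in types $\mathsf F_4,\mathsf E_7$, and $6$ in type $\mathsf E_8$.

If $X$ compactifies a group, each $\omega_D$ is a sum of two fundamental weights, one for each factor of $G$. If $\theta$ is split, each $\omega_D$ is twice a fundamental weight, and $\epsilon_\alpha=2$ for all $\alpha$. In both cases $m\leq\mu$. For $\mathrm{SL}(2n)/\mathrm{Sp}(2n)$ and $\mathsf E_6/\mathsf F_4$ all the $\omega_D$ are minuscule, so $m=1$.

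In general $\omega_D$ is a sum of at most two fundamental weights, so $m\leq2\mu$. This gives $m\leq4$ in the classical types, and $m\leq6$ in types $\mathsf G_2$ and $\mathsf E_6$.

There remain the non-split involutions of $\mathsf F_4$, $\mathsf E_7$ and $\mathsf E_8$. Their Satake diagrams have no arrows. Hence $\omega_{D_\alpha}=\omega_\alpha$, unless $\theta(\alpha)=-\alpha$, in which case $\omega_{D_\alpha}=2\omega_\alpha$. In Bourbaki's numbering, the simple roots with $\theta(\alpha)=-\alpha$ are as follows: none in type FII, $\alpha_1,\alpha_3$ in type EVI, $\alpha_7$ in type EVII, and $\alpha_7,\alpha_8$ in type EIX. All of them have coefficient at most $3$ in the highest coroot, so again $m\leq6$.

Table~\ref{tab} lists the resulting bounds in Theorem~\ref{thm:symmetric}.

\begin{table}[h]
\caption{bounds for an arbitrary ample line bundle $\calL$}\label{tab}
\begin{tabular}{l|c|c|c|c}
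 & $m$ & equations & $\calL^n$ has $N_p$ & $R(\calL^n)$ Koszul\\
 & at most & of degree $\leq$ & for $n\geq$ & for $n\geq$\\
\hline
$\mathrm{PGL}(\ell)$, $\mathrm{SL}(\ell)/\mathrm{SO}(\ell)$, & $1$ & $4$ & $2p+1$ & $3$\\
$\mathrm{SL}(2\ell)/\mathrm{Sp}(2\ell)$, $\mathsf E_6/\mathsf F_4$ & & & & \\
\hline
classical, group or split & $2$ & $8$ & $4p+3$ & $7$\\
\hline
all classical cases & $4$ & $16$ & $8p+7$ & $15$\\
\hline
all cases & $6$ & $24$ & $12p+11$ & $23$
\end{tabular}
\end{table}

\end{document}
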